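\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The sharp threshold for cubic NLS with random Hermite data]{Global solutions for the cubic Schr\"odinger equation with random Hermite data: the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

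\begin{abstract}
We consider the focusing or defocusing cubic Schr\"odinger equation on $\R^d$, with data obtained by randomising the tensor Hermite coefficients of an arbitrary element of the harmonic Sobolev space $\HH^\sigma$. For $d=3$ and $\sigma>0$, Burq, Poiret and Thomann proved global existence and scattering with positive probability. We prove this for all $\sigma>-1/2$ and all $d\ge2$. At $\sigma=-1/2$, even local existence fails in the same class of solutions. The nonlinear part of the solution belongs to $\HH^s$ for $s<\min(1+\sigma,1+3\sigma)$, and this exponent is also sharp. The main tools are a trilinear estimate for absolutely convergent Hermite series and a fixed point argument in a space of mixed smoothness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Introduction}
We study the equation
\begin{equation}\label{NLS}
\left\{\begin{aligned}
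&i\partial_tU+\Delta U=\kappa|U|^2U,\qquad (t,x)\in\R\times\R^d,\\
&U(0)=f,
\end{aligned}\right.
\end{equation}
where $\kappa\in\{-1,1\}$, $d\ge2$, and $f$ is rough and random. The deterministic problem is ill-posed below the Sobolev exponent $(d-2)/2$, see \cite{CCT}. It has been known since the works of Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT1} that random data can behave much better. On $\R^d$ it is natural to randomise a Hermite expansion, because the lens transform turns a local theory with harmonic potential into a global theory for \eqref{NLS}; see \cite{Th,BTT,Po,PRT,BPT,BKTV}. Our aim is to find how rough such data can be when nothing is assumed on the coefficients except a Sobolev bound.

Let $(e_n)_{n\in\N}$ be the normalised Hermite functions on $\R$, so that $(-\partial_x^2+x^2)e_n=\mu_n^2e_n$ with $\mu_n=\sqrt{2n+1}$. For $n\in\N^d$ put
\[
h_n(x)=e_{n_1}(x_1)\cdots e_{n_d}(x_d),\qquad |n|=n_1+\dots+n_d,\qquad \lambda_n=\sqrt{2|n|+d}.
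\]
Then $Hh_n=\lambda_n^2h_n$, where $H=-\Delta+|x|^2$. For $f=\sum f_nh_n$ and $s\in\R$ we set
\[
\|f\|_{\HH^s}^2=\sum_n\lambda_n^{2s}|f_n|^2,\qquad \|f\|_{\ell^1_s}=\sum_n\lambda_n^s|f_n|,\qquad \Pi_Kf=\sum_{|n|\le K}f_nh_n .
\]
Let $(g_n)_{n\in\N^d}$ be independent standard complex Gaussian variables on $(\Omega,\mathcal T,P)$. The randomisation of $u_0=\sum c_nh_n\in\HH^\sigma$ is
\[
u_0^\omega=\sum_{n\in\N^d}c_ng_n(\omega)h_n .
\]
It is no more regular than $u_0$ in the scale $\HH^s$. In particular it almost surely has infinite mass when $u_0\notin L^2$.

By a \emph{solution} of \eqref{NLS} on a compact interval $J\ni0$ we mean a function $U\in\mathcal C(J;\mathcal S'(\R^d))$ such that
\begin{equation}\label{class}
\jb x^{-\zeta}U\in L^4(J\times\R^d)\quad\text{for some }\zeta\in[0,\tfrac14),
\end{equation}
and such that Duhamel's formula holds in $\mathcal S'$. Thus $|U|^2U$ is a pointwise product, with no renormalisation. A global solution is a solution on every compact interval.

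\subsection{Global existence for the cubic Schr\"odinger equation in any dimension $d\ge2$}
We begin with the known results.

$\bullet$ Burq, Poiret and Thomann \cite[Theorem 1.2]{BPT}, following \cite{Po}, treat arbitrary $u_0\in\HH^\sigma(\R^3)$ with $0<\sigma<\frac12$. With positive probability they obtain a global scattering solution whose nonlinear part lies in $\HH^s$, $s<\sigma+\frac12$. They expect their method to gain half a derivative in every dimension, which corresponds to $\sigma>(d-3)/2$.

$\bullet$ More is known when, in each eigenspace of $H$, every $|c_n|^2$ is at most a fixed multiple of the average. Under this equidistribution condition, Poiret, Robert and Thomann \cite{PRT} obtain scattering with positive probability for $\sigma\ge0$ and $d\ge2$. Under the same condition, Burq, Koch, Tzvetkov and Visciglia \cite{BKTV} prove almost sure scattering for $\kappa=1$ when $\sigma>0$ ($d=2$), $\sigma\ge-\frac14$ ($d=3$) and $\sigma\ge-\frac12$ ($d=4$). Equidistribution makes the free wave gain almost $d/2$ derivatives in $L^\infty$. For general coefficients the gain is at most $1/6$.

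$\bullet$ For the Wiener randomisation, B\'enyi--Oh--Pocovnicu \cite{BOP} and Casteras--F\"oldes--Uraltsev \cite{CFU} use Picard expansions of high order to lower the regularity, which remains positive.

We work with arbitrary coefficients, as in \cite{BPT}. Put
\[
s_*(\sigma)=\min(1+\sigma,1+3\sigma),
\]
and note that $s_*(\sigma)>\sigma$ exactly when $\sigma>-\frac12$.

\begin{thm}\label{main}
Let $d\ge2$, $\kappa\in\{-1,1\}$, $\sigma>-\frac12$ and $\sigma<s<s_*(\sigma)$. There are $C,c>0$ such that for every $u_0\in\HH^\sigma(\R^d)$ there is an event $\Omega'$ with the following properties.
\begin{enumerate}[$(i)$]
\item $P(\Omega')>0$. Moreover, for all $\eta>0$,
\[
P(\Omega')\ge1-Ce^{-c/\|u_0\|^2_{\HH^\sigma}},\qquad P\big(\Omega'\,\big|\ \|u_0^\omega\|_{\HH^\sigma}\le\eta\big)\ge1-Ce^{-c/\eta^2}.
\]
\item For $\omega\in\Omega'$, equation \eqref{NLS} has a global solution $U$ with data $u_0^\omega$, unique in the class described in Theorem~\ref{fixed}, and
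\[
U(t)-e^{it\Delta}u_0^\omega\in\mathcal C(\R;\HH^s).
\]
For large $K$ there is a solution $U_K\in\mathcal C(\R;\mathcal S)$ with data $\Pi_Ku_0^\omega$, and
\[
\lim_{K\to\infty}\ \sup_t\|e^{-it\Delta}(U_K(t)-U(t))\|_{\HH^\sigma}=0 .
\]
\item For $\omega\in\Omega'$ there are $L_\pm\in\HH^s$ such that
\[
\lim_{t\to\pm\infty}\|e^{-it\Delta}U(t)-(u_0^\omega+L_\pm)\|_{\HH^s}=0 .
\]
If $s\ge0$, then also $\|U(t)-e^{it\Delta}(u_0^\omega+L_\pm)\|_{H^s}\to0$.
\end{enumerate}
Furthermore, for almost every $\omega\in\Omega$, assertion $(ii)$ holds with $\R$ replaced by an interval $[-T_\omega,T_\omega]$, $T_\omega>0$.
\end{thm}

The randomisation therefore allows one to go almost $(d-1)/2$ derivatives below the deterministic threshold. Both exponents in the theorem are sharp.

\begin{thm}\label{sharp}
Let $d\ge2$ and $\kappa\in\{-1,1\}$.
\begin{enumerate}[$(i)$]
\item There is $u_0\in\HH^{-1/2}$ such that, almost surely, \eqref{NLS} has no solution with data $u_0^\omega$ on any interval $[0,T]$, $T>0$.
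\item For every $\sigma>-\frac12$ there is $u_0\in\HH^\sigma$ such that, almost surely, the local solution of Theorem~\ref{main} satisfies $U(t)-e^{it\Delta}u_0^\omega\notin\HH^{r}$ for all $r>s_*(\sigma)$ and all small $t\ne0$.
\item There is $u_0\in\bigcap_{\sigma<-1/2}\HH^\sigma$ such that, for each $t\ne0$, the sequence
\[
\int_0^te^{-it'\Delta}\big(|e^{it'\Delta}\Pi_Ku_0^\omega|^2e^{it'\Delta}\Pi_Ku_0^\omega\big)\,dt',\qquad K\in\N,
\]
is almost surely unbounded in $\mathcal S'$.
\end{enumerate}
\end{thm}

Part $(i)$ refers to solutions satisfying \eqref{class}. Parts $(ii)$ and $(iii)$ show that the value $-\frac12$ is not an effect of that growth condition. It comes from the function $\lambda_n^{-\sigma}h_n$ with $n=(n_1,0,\dots,0)$, which has amplitude $\lambda_n^{-\sigma-1/2}$ on most of a tube of unit width. The same number is the probabilistic scaling exponent of the cubic equation on tori \cite{DNY}.

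For $\kappa=-1$ one cannot have $P(\Omega')=1$ in general: if $u_0=h_0$ and $|g_0|$ is large, the energy is negative and the smooth solution blows up \cite{Gl}. We do not decide whether probability one holds for $\kappa=1$ in low dimension and in the whole range $\sigma>-\frac12$. Nor do we treat eigenbases other than the tensor basis.

The proof rests on the following estimate. For $\ell\in\Z$ define
\begin{equation}\label{Tl}
T_\ell(f_1,f_2,f_3)=\frac1\pi\int_0^\pi e^{-2i\ell t}e^{itH}\big(e^{-itH}f_1\;\overline{e^{-itH}f_2}\;e^{-itH}f_3\big)\,dt .
\end{equation}

\begin{thm}\label{tri}
Let $s_1,s_2,s_3\in(-\frac12,0]$ and $r<1+s_1+s_2+s_3$. There are $C,\eps>0$ such that for all $\ell\in\Z$
\[
\|T_\ell(f_1,f_2,f_3)\|_{\ell^1_r}\le C\jb\ell^{-\eps}\prod_{i=1}^3\|f_i\|_{\ell^1_{s_i}} .
\]
\end{thm}

The random data need not belong to $\ell^1_\sigma$. However, each Hermite function has the same norm in $\ell^1_\sigma$ and in $\HH^\sigma$. This suffices to bound the variance of every Picard iterate by an average of the densities $h_n^2$, and the bound improves with the order of the iterate. After subtracting finitely many iterates, we solve for the remainder in a space with slightly more than $L^2$ regularity in the direction of highest frequency, and half a derivative in each of the other directions.

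Several ideas are borrowed. The reduction by the lens transform is that of \cite{Th,BTT,BPT}. Expansions of high order are taken from \cite{BOP,CFU}, and the conditioning by random signs from \cite{BT2}. The use of an algebra in the transverse variables is in the spirit of \cite{TV}. Individual integrals of products of Hermite functions were estimated in \cite{GIP,W}; here we need their sum over one index.

\subsection{Notations}
We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $d$ and on fixed exponents. We put $\jb x=(1+|x|^2)^{1/2}$ and $I=[-\frac\pi4,\frac\pi4]$. The symbol $\iint$ denotes integration over $t\in[0,\pi]$ and over all space variables present.

For a dyadic number $N\ge1$, $P_N$ is the orthogonal projector of $L^2(\R)$ onto the span of the $e_n$ with $N\le\mu_n<2N$. A \emph{block} is a $d$-tuple $\bN=(\bN(1),\dots,\bN(d))$ of dyadic numbers, and $P_\bN=\bigotimes_kP_{\bN(k)}$. We write $n\in\bN$ when $P_\bN h_n=h_n$. The corresponding light letter always denotes the largest component, and we set
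\[
N=\max_k\bN(k),\qquad \theta_\bN=N^{-1}\prod_{k=1}^d\bN(k)\ge1 .
\]
A direction $k$ is \emph{dominant} for $\bN$ if $\bN(k)=N$. A \emph{mixture} of functions $F_\alpha$ is a countable sum $\sum p_\alpha F_\alpha$ with $p_\alpha\ge0$ and $\sum p_\alpha\le1$.

\subsection{Organization of the article}
Section~\ref{S2} contains preliminary results. Bilinear estimates are proved in Section~\ref{S3}, and Theorem~\ref{tri} in Section~\ref{S4}. Section~\ref{S5} contains the fixed point argument. In Section~\ref{S6} we estimate the random Picard iterates and prove Theorem~\ref{main}. Theorem~\ref{sharp} is proved in Section~\ref{S7}.

\section{Preliminary results}\label{S2}

\subsection{The lens transformation}\label{lens}
For $|\tau|<\frac\pi4$ and $t=\frac12\tan2\tau$, let
\[
\mathcal L_\tau F(x)=(\cos2\tau)^{-d/2}F\Big(\frac x{\cos2\tau}\Big)e^{-it|x|^2}.
\]
It is classical that $\mathcal L_\tau e^{it\Delta}=e^{-i\tau H}$, see \cite[Section 2.1]{BPT}. We also have $\mathcal L_\tau(|F|^2F)=\cos^d(2\tau)|\mathcal L_\tau F|^2\mathcal L_\tau F$ and $dt=\cos^{-2}(2\tau)\,d\tau$. Set
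\[
\phi(\tau)=e^{-it\Delta}U(t),\qquad u(\tau)=e^{-i\tau H}\phi(\tau)=\mathcal L_\tau U(t).
\]
Then $U$ is a solution of \eqref{NLS} if and only if $u$ satisfies \eqref{class} on the corresponding interval and
\begin{equation}\label{eq}
\phi=f+\NN(\phi,\phi,\phi),
\end{equation}
where, with $u_i(\tau)=e^{-i\tau H}\phi_i(\tau)$,
\[
\NN(\phi_1,\phi_2,\phi_3)(\tau)=-i\kappa\int_0^\tau\cos^{d-2}(2\tau')\,e^{i\tau'H}(u_1\overline{u_2}u_3)(\tau')\,d\tau'.
\]
Recall that $e^{it\Delta}$ is a strongly continuous group on each $\HH^r$, and that $\HH^r\subset H^r$ for $r\ge0$. A solution of \eqref{eq} on the closed interval $I$ with $\phi-f\in\mathcal C(I;\HH^s)$ therefore gives a global solution which scatters as in Theorem~\ref{main}, with $L_\pm=\phi(\pm\frac\pi4)-f$. From now on we work with \eqref{eq} and write $t$ for $\tau$.

\subsection{Wiener spaces in time}
Let $E$ be a complex Banach space and $J\subset I$ a compact interval. We denote by $\A_J(E)$ the space of functions on $J$ of the form $\phi(t)=\sum_{\ell\in\Z}e^{2i\ell t}\phi_\ell$, normed by the infimum of $\sum\|\phi_\ell\|_E$. It is a Banach space embedded in $\mathcal C(J;E)$. We shall use Carlson's inequality
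\begin{equation}\label{carlson}
\Big(\sum_m|y_m|\Big)^2\lesssim\|y\|_{\ell^2}\big(\|y\|_{\ell^2}+\|(m-m_0)y_m\|_{\ell^2}\big),\qquad m_0\in\Z .
\end{equation}
It follows from Cauchy--Schwarz on $|m-m_0|\le R$ and on $|m-m_0|>R$, by optimising in $R\ge1$.

\begin{lem}\label{duh}
Let $0<\eps<1$. Let $T_\ell:E_1\times E_2\times E_3\to E$, $\ell\in\Z$, be any maps which are antilinear in the second argument, linear in the others, and of norm $\lesssim\jb\ell^{-\eps}$. For $t_0\in J$, the series
\begin{equation}\label{series}
-i\kappa\sum_\ell\int_{t_0}^t\cos^{d-2}(2t')\,e^{2i\ell t'}\,T_\ell\big(\phi_1(t'),\phi_2(t'),\phi_3(t')\big)\,dt'
\end{equation}
converges in $\A_J(E)$, and its norm is $\lesssim|J|^{\eps/2}\prod_i\|\phi_i\|_{\A_J(E_i)}$.
\end{lem}

\begin{proof}
Let $F_\ell(t)=\int_{t_0}^te^{2i\ell t'}dt'$. Its norm in $\A_J(\mathbb C)$ is at most $1/|\ell|$. Moreover $F_\ell|_J$ has a $\pi$-periodic, $2$-Lipschitz extension, bounded by $|J|$ and supported modulo $\pi$ in an interval of length $2|J|$. By \eqref{carlson} its norm is also $\lesssim|J|$. Hence
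\[
\|F_\ell\|_{\A_J(\mathbb C)}\lesssim|J|^{\eps/2}\jb\ell^{-1+\eps/2}.
\]
Now expand the cosine and the $\phi_i$ in exponentials, and use that $\sum_\ell\jb\ell^{-\eps}\jb{\ell+\ell'}^{-1+\eps/2}$ is bounded uniformly in $\ell'$.
\end{proof}

Suppose that the $E_i$ are spaces of distributions in which
\begin{equation}\label{L4}
\|\jb x^{-\zeta}e^{-itH}f\|_{L^4([0,\pi]\times\R^d)}\lesssim\|f\|_{E_i}.
\end{equation}
Then \eqref{Tl} is well defined in $\mathcal S'$, and for these operators and $t_0=0$ the series \eqref{series} equals $\NN(\phi_1,\phi_2,\phi_3)$. Indeed, by continuity it suffices to consider $\phi_i=e^{2i\ell_it}f_i$. After pairing with a Schwartz function, the $T_\ell(f_1,f_2,f_3)$ are the Fourier coefficients of a periodic $L^{4/3}$ function, whose Fourier series converges in $L^{4/3}$.

\subsection{Basic properties of the Hermite functions}
For $n\in\N$ and $x\in\R$ put
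\[
D_n(x)=\mu_n^{2/3}+(\mu_n^2-x^2)_+,\qquad W_n(x)=1+\mu_n^{-2/3}(x^2-\mu_n^2)_+,\qquad \rho_n=D_n^{-1/2}W_n^{-2}.
\]

\begin{lem}\label{herm}
For $i\in\{0,1,2\}$ and $q\ge0$ we have $|e_n^{(i)}|\le C_qD_n^{i/2-1/4}W_n^{-q}$.
\end{lem}

\begin{proof}
The bound $|e_n|\lesssim D_n^{-1/4}$ on $[-\mu_n,\mu_n]$ is classical \cite{AW}. For $x\ge\mu_n$ put $y=\mu_n^{1/3}(x-\mu_n)$. We have $e_n''=(x^2-\mu_n^2)e_n$, where the coefficient is nonnegative, and is at least $\mu_n^{2/3}$ when $y\ge1$. The maximum principle gives $|e_n(x)|\le|e_n(\mu_n)|e^{1-y}$. Since $W_n\le(1+y)^2$, the case $i=0$ follows by parity.

The case $i=2$ follows from $|x^2-\mu_n^2|\le D_nW_n$. For $i=1$, let $h=\frac1{10}D_n(x)^{-1/2}$. On $[x,x+h]$ the functions $D_n$ and $W_n$ vary by bounded factors, and $|e_n'(x)|\le2h^{-1}\sup|e_n|+h\sup|e_n''|$, with the suprema taken over that interval.
\end{proof}

The lemma and direct computations give
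\begin{gather}
e_n^2\lesssim\rho_n\le1,\qquad \int\rho_n\lesssim1,\qquad \int\rho_n^2\lesssim\frac{\log2\mu_n}{\mu_n},\qquad |\rho_n'|\lesssim\mu_n\rho_n,\label{rho1}\\
\rho_n(x)\lesssim\mu_n^{-1}\ \text{ if }|x|\le\mu_n/2,\qquad \rho_n(x)\lesssim x^{-2}\ \text{ if }|x|\ge2\mu_n.\label{rho2}
\end{gather}
For $n\in\N^d$ we write $\rho_n(x)=\prod_k\rho_{n_k}(x_k)$. We also recall that $(x+\partial_x)e_{n+1}=\sqrt{2n+2}\,e_n$. This relation and its adjoint give
\begin{equation}\label{ladder}
\|x^a\partial_x^bP_Nf\|_{L^2(\R)}\le C_{a,b}N^{a+b}\|f\|_{L^2(\R)} .
\end{equation}

\section{Bilinear estimates for the harmonic oscillator}\label{S3}

\subsection{Estimates in dimension one}
We use three kinds of densities of a given dyadic scale $N$.
\begin{itemize}
\item An \emph{envelope} is a function $\rho_n$ with $N\le\mu_n<2N$.
\item An \emph{atom} is an envelope or a function $\jb{j/N^2}^{-1}\mathbf 1_{[j/N,(j+1)/N)}$, $j\in\Z$.
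\item A \emph{wave} is a function $|e^{-itH}f|^2$ on $[0,\pi]\times\R$, with $f=P_Nf$ and $\|f\|_{L^2(\R)}=1$.
\end{itemize}
Atoms are bounded by $1$ and have bounded integrals. For $e_n^2$ and $e_m^2$, the first estimate below is contained in \cite[Lemma A.8]{BTT}.

\begin{lem}\label{pair}
Consider two densities, of scales $N\ge N'$.
\begin{enumerate}[$(i)$]
\item If both are atoms, the integral of their product is $\lesssim N^{-1}\log2N$.
\item The same bound holds if one of them is an envelope and the other a wave.
\item If both are waves, the integral of their product is $\lesssim N'/N$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Call the atoms $\rho$ and $\rho'$. If $\rho$ is not an envelope, then $\int\rho\le1/N$. If both are envelopes and $N'\ge N/4$, use Cauchy--Schwarz and \eqref{rho1}. In the remaining cases, $\rho\lesssim1/N$ on $|x|\le N/2$, while $\int_{|x|\ge N/2}\rho'\lesssim1/N$ by \eqref{rho2} or by the definition of $\rho'$.

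$(ii)$ follows from $(i)$, because $\int_0^\pi|e^{-itH}f|^2dt=\pi\sum_m|f_m|^2e_m^2$.

$(iii)$ Let $f=P_Nf$ and $g=P_{N'}g$ be normalised, and let $F=f\otimes g$. In the variables $X=(x+y)/\sqrt2$ and $Y=(x-y)/\sqrt2$ we have $H_x+H_y=H_X+H_Y$. Write $F=\sum_mF_m(X)e_m(Y)$ and restrict its evolution to $Y=0$. Orthogonality in time and \eqref{rho2} give
\[
\iint|e^{-itH}f|^2|e^{-itH}g|^2=\frac\pi{\sqrt2}\sum_me_m(0)^2\|F_m\|_{L^2}^2\lesssim\sum_m\mu_m^{-1}\|F_m\|^2_{L^2}\le\|H_Y^{-1/2}F\|_{L^2}.
\]
We can write $f=(x+\partial_x)\tilde f$ with $\|\tilde f\|_{L^2}\le1/N$. Then
\[
F=\sqrt2\,(Y+\partial_Y)(\tilde f\otimes g)+\tilde f\otimes(y+\partial_y)g .
\]
The operator $H_Y^{-1/2}(Y+\partial_Y)$ is bounded, so $\|H_Y^{-1/2}F\|_{L^2}\lesssim N'/N$ by \eqref{ladder}.
\end{proof}

\subsection{Estimates in dimension $d$}
Let $f=P_\bN f$. We define $|f|_G$ as the least number $a\ge0$ for which there is a mixture $\varrho$ of the $\rho_n$, $n\in\bN$, with
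\[
|e^{-itH}f(x)|^2\le a^2\varrho(x)\quad\text{for all }(t,x).
\]
This is a norm, since $(a\sqrt\varrho+a'\sqrt{\varrho'})^2\le(a+a')(a\varrho+a'\varrho')$. By \eqref{rho1}, $\|f\|_{L^2}\lesssim|f|_G\lesssim\|f\|_{\ell^1_0}$. We also put $|f|_X=\theta_\bN^{1/2}\|f\|_{L^2}$. Define Banach spaces by
\[
\|f\|_{G^r}=\sup_\bN N^r|P_\bN f|_G,\qquad \|f\|_{X^r}=\sup_\bN N^r|P_\bN f|_X,\qquad Y^\gamma=G^{\gamma-1/2}+X^\gamma .
\]
Then $\ell^1_r\subset G^r$, and both $G^r$ and $X^r$ embed in $\HH^{r'}$ for $r'<r$.

A function $f=P_\bN f$ is said to be of type $G$ or of type $X$ according to the norm in which we choose to measure it. We attach to it two sizes:
\[
\text{type }G:\quad A(f)=N^{-1/2}|f|_G,\quad B(f)=|f|_G;\qquad\quad\text{type }X:\quad A(f)=B(f)=|f|_X .
\]

Fix a direction $k$ and let $x'$ denote the other variables. Expanding in the Hermite basis of $x'$, we see that for $g=P_\bM g$
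\begin{equation}\label{slice}
\int|e^{-itH}g|^2dx'=\|g\|_{L^2}^2\times\big(\text{a mixture of waves of scale }\bM(k)\big).
\end{equation}

\begin{lem}\label{marg}
Let $f=P_\bN f$ be of either type and let $k$ be a direction. There are atoms $\rho_{\alpha,l}$ of scale $\bN(l)$, and nonnegative functions $p_\alpha$ and $m_k^f$ of $(t,x_k)$, such that
\begin{equation}\label{rep}
|e^{-itH}f(x)|^2\le\sum_\alpha p_\alpha(t,x_k)\prod_{l\ne k}\rho_{\alpha,l}(x_l),\qquad \sum_\alpha p_\alpha\le m_k^f .
\end{equation}
If $w$ is a mixture of envelopes or of waves of scale $L$, and $L'=\max(\bN(k),L)$, then
\begin{equation}\label{kato}
\iint m_k^f\,w\lesssim A(f)^2\,\frac N{L'}\log2L' .
\end{equation}
If $k$ is dominant, then $m_k^f$ is $CB(f)^2$ times a mixture of envelopes or of waves of scale $N$.
\end{lem}

\begin{proof}
For type $G$, \eqref{rep} holds by definition, with $m_k^f$ equal to $|f|_G^2$ times a mixture of envelopes of scale $\bN(k)$.

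For type $X$, let $F=e^{-itH}f(x_k,\cdot)$. For $\alpha\in\Z^{d-1}$ put
\[
Q_\alpha=\prod_{l\ne k}\Big[\frac{\alpha_l}{\bN(l)},\frac{\alpha_l+1}{\bN(l)}\Big),\qquad p_\alpha=\sup_{Q_\alpha}|F|^2\prod_{l\ne k}\jb{\alpha_l/\bN(l)^2}.
\]
The first inequality in \eqref{rep} is then clear. On an interval of length $1/L$ one has $\sup|F|^2\le2L\int(|F|^2+|L^{-1}F'|^2)$. We apply this in each variable $x_l$, sum over $\alpha$ and use \eqref{ladder}. This gives
\[
\sum_\alpha p_\alpha\lesssim\|F\|_{L^2(\R^{d-1})}^2\prod_{l\ne k}\bN(l).
\]
By \eqref{slice} we may take for $m_k^f$ a mixture of waves of scale $\bN(k)$, multiplied by $C|f|_X^2N/\bN(k)$.

In both cases the last assertion is immediate, and \eqref{kato} follows from Lemma~\ref{pair}.
\end{proof}

\begin{prop}\label{bil}
Let $f=P_\bN f$ be of either type and let $g=P_\bM g$. Then
\[
\iint|e^{-itH}f|^2|e^{-itH}g|^2\lesssim\log(2NM)\min(1,N/M)\,A(f)^2\|g\|_{L^2}^2 .
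\]
\end{prop}

\begin{proof}
Choose $k$ with $\max(\bN(k),\bM(k))=\max(N,M)$. Since atoms are bounded by $1$, we have $|e^{-itH}f|^2\le m_k^f$. Now use \eqref{slice} and \eqref{kato}.
\end{proof}

\begin{cor}\label{weighted}
Let $\gamma>0$ and $\max(0,\frac14-\gamma)<\zeta<\frac14$. Then
\[
\sum_\bN\|\jb x^{-\zeta}e^{-itH}P_\bN f\|_{L^4([0,\pi]\times\R^d)}\lesssim\|f\|_{Y^\gamma}.
\]
\end{cor}

\begin{proof}
It suffices to show that $\|\jb x^{-\zeta}e^{-itH}f\|_{L^4}^4\lesssim N^{1-4\zeta}\log(2N)A(f)^4$ when $f=P_\bN f$. For type $X$, take $g=f$ in Proposition~\ref{bil}. For type $G$, use convexity and the bound
\[
\int\jb x^{-4\zeta}\rho_n^2\lesssim N^{-1-4\zeta}\log2N,\qquad n\in\bN .
\]
This bound follows from \eqref{rho1} and \eqref{rho2}, by splitting at $|x_k|=N/2$ for a dominant direction $k$.
\end{proof}

Thus \eqref{L4} holds in $Y^\gamma$ for $\gamma>0$, and in particular in $\ell^1_r$ and $G^r$ for $r>-\frac12$. In these spaces $T_\ell$ may be expanded over blocks, and $\NN$ is continuous from $\A_J(Y^\gamma)^3$ to $\mathcal C(J;\mathcal S')$.

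\section{The trilinear estimate for absolutely convergent Hermite series}\label{S4}

\subsection{Integrals of four Hermite functions}
Let $\Gamma(a,b,c,m)=\int_\R e_ae_be_ce_m$.

\begin{lem}\label{four}
\begin{enumerate}[$(i)$]
\item If $a\ge b\ge c$ and $M\ge1$, then $\displaystyle\sum_{\mu_m\le M}|\Gamma(a,b,c,m)|\lesssim\min(1,M/\mu_a)$.
\item If $a\ge m\ge b\ge c$, then $\displaystyle|\Gamma(a,b,c,m)|\lesssim\frac{\log2\mu_c}{\mu_a}\Big(\frac{\mu_c}{\mu_b}\Big)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We decompose according to the distance to the turning points of $e_c$. Let $R$ run over the numbers $2^j\mu_c^{2/3}\le2\mu_c^2$, $j\ge0$. Take a standard dyadic partition of unity $1=\sum_R\chi_R(x)$ in the variable $\mu_c^2-x^2$. Thus $\chi_R$ is supported in
\[
S_R=\{R/2\le\mu_c^2-x^2\le2R\}\ \text{ if }j\ge1,\qquad S_R=\{\mu_c^2-x^2\le2R\}\ \text{ if }j=0,
\]
and its derivatives are supported in $|x|\le\mu_c$. Since $\mu_c/R\le R^{1/2}$, we have
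\begin{equation}\label{chi}
|\chi_R^{(i)}|\lesssim R^{i/2}\quad(i\le2),\qquad \int_{S_R}W_c^{-2}\lesssim R/\mu_c .
\end{equation}
For $n\ge c$ put $R_n=\mu_n^{2/3}+\mu_n^2-\mu_c^2+R$. This quantity increases with $n$, and
\begin{equation}\label{Rn}
R\mu_n^2/\mu_c^2\lesssim R_n\lesssim\mu_n^2,\qquad D_n\lesssim R_n\lesssim D_nW_c\quad\text{on }S_R .
\end{equation}
For the last inequality, note that $R\lesssim D_c\le D_n$ on $S_R$, and that
\[
\mu_n^2-\mu_c^2\le(\mu_n^2-x^2)_++(x^2-\mu_c^2)_+\le D_n+\mu_c^{2/3}W_c .
\]
Lemma~\ref{herm} now gives, on $S_R$ and for $i\le2$,
\begin{equation}\label{der}
|e_n^{(i)}|\lesssim R_n^{i/2-1/4}W_c^{1/4}\quad(n\ge c),\qquad |(\chi_Re_c)^{(i)}|\lesssim R^{i/2-1/4}W_c^{-3}.
\end{equation}
Let $F_R=\chi_Re_ae_be_c$. We have $(H-\mu_a^2)F_R=-2e_a'(\chi_Re_be_c)'-e_a(\chi_Re_be_c)''$, and therefore
\begin{equation}\label{FR}
|F_R|+(R_aR_b)^{-1/2}|(H-\mu_a^2)F_R|\lesssim(R_aR_bR)^{-1/4}W_c^{-5/2}\mathbf 1_{S_R}.
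\end{equation}

$(i)$ Apply \eqref{carlson} to $y_m=\langle F_R,e_m\rangle$, with $m_0=a$. By \eqref{chi} and \eqref{FR},
\[
\Big(\sum_m|\langle F_R,e_m\rangle|\Big)^2\lesssim(R_aR_b)^{1/2}(R_aR_bR)^{-1/2}\frac R{\mu_c}=\frac{R^{1/2}}{\mu_c}.
\]
Summing the square roots over $R\le2\mu_c^2$ gives $\sum_m|\Gamma|\lesssim1$. In the same way,
\[
\|(H-\mu_a^2)(e_ae_be_c)\|_{L^2}\lesssim\sum_R(R_aR_bR)^{1/4}\mu_c^{-1/2}\lesssim\mu_a .
\]
If $M\le\mu_a/2$, it follows that $\sum_{\mu_m\le M}|\Gamma|^2\lesssim\mu_a^{-2}$. This sum has at most $M^2$ terms, and Cauchy--Schwarz gives the bound $M/\mu_a$.

$(ii)$ By \eqref{chi}--\eqref{FR},
\[
|\langle F_R,e_m\rangle|\lesssim(R_aR_mR_bR)^{-1/4}\frac R{\mu_c}\lesssim\Big(\frac{\mu_c}{\mu_a\mu_m\mu_b}\Big)^{1/2}.
\]
If $\mu_m\le\mu_a/2$, we write instead $\langle F_R,e_m\rangle=(\mu_m^2-\mu_a^2)^{-1}\langle(H-\mu_a^2)F_R,e_m\rangle$. This improves the last bound by the factor $(R_aR_b)^{1/2}\mu_a^{-2}\lesssim\mu_m/\mu_a$. In both cases $|\langle F_R,e_m\rangle|\lesssim\mu_a^{-1}(\mu_c/\mu_b)^{1/2}$. There are $O(\log2\mu_c)$ values of $R$.
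\end{proof}

Part $(i)$ already shows that $\|f_1f_2f_3\|_{\ell^1_0}\lesssim\prod_i\|f_i\|_{\ell^1_0}$ in every dimension. Integration in time removes one summation, and this is the source of the smoothing in Theorem~\ref{tri}.

\subsection{Proof of Theorem \ref{tri}}
By the triangle inequality it suffices to consider three Hermite functions $h_a,h_b,h_c$. Then
\begin{equation}\label{res}
T_\ell(h_a,h_b,h_c)=\sum_{|m|=|a|-|b|+|c|+\ell}\ \prod_{k=1}^d\Gamma(a_k,b_k,c_k,m_k)\;h_m .
\end{equation}
Assume that the sum is not empty. Let $S$ be the sum of the moduli of its coefficients, and let $M$ be the common value of the $\lambda_m$. Let $N_1\ge N_2\ge N_3$ be the numbers $\lambda_a,\lambda_b,\lambda_c$ in decreasing order, and put $\Lambda=\max(M,N_1)$. We claim that
\begin{equation}\label{S}
S\lesssim\frac{\log2\Lambda}\Lambda\min(1,M/N_3)^{1/2}.
\end{equation}
Any one component $m_j$ is determined by the others. We may therefore bound the $j$-th factor by Lemma~\ref{four}$(ii)$, and sum the other factors freely by Lemma~\ref{four}$(i)$.

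$\bullet$ Case $M\ge N_1$. Each $m$ has a component with $\mu_{m_j}\ge M/\sqrt d$. Splitting the sum according to $j$, we obtain \eqref{S}.

$\bullet$ Case $M<N_1$. Choose $j$ such that $\max(\mu_{a_j},\mu_{b_j},\mu_{c_j})\ge N_1/\sqrt d$. This gives $S\lesssim\Lambda^{-1}\log2\Lambda$, so we may assume $M\le N_3/\sqrt d$. If $\mu_{a_j},\mu_{b_j},\mu_{c_j}$ are all at least $N_3/\sqrt d$, the $j$-th factor provides the additional gain $(M/N_3)^{1/2}$, since $\mu_{m_j}\le M$. Otherwise one of $\mu_{a_k},\mu_{b_k},\mu_{c_k}$ is at least $N_3/\sqrt d$ for some $k\ne j$. The sum over $\mu_{m_k}\le M$ then provides the gain $M/N_3$. This proves \eqref{S}.

Since $-\frac12<s_i\le0$, we have $N_1^{-s_1}N_2^{-s_2}\le\Lambda^{-s_1-s_2}$ and $N_3^{-s_3}\min(1,M/N_3)^{1/2}\le M^{-s_3}$. Hence
\[
M^rS\prod_iN_i^{-s_i}\lesssim\log(2\Lambda)\,\Lambda^{-1-s_1-s_2}M^{r-s_3}\lesssim\Lambda^{-2\eps}
\]
for some $\eps>0$, because $(r-s_3)_+<1+s_1+s_2$. The same holds for any ordering of the $s_i$. As $|\ell|\lesssim\Lambda^2$, the theorem follows. \qed

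\subsection{The Picard iterates}
For odd $k$ define
\begin{equation}\label{picard}
\Phi_1(f)=f,\qquad \Phi_k(f)=\sum_{k_1+k_2+k_3=k}\NN\big(\Phi_{k_1}(f),\Phi_{k_2}(f),\Phi_{k_3}(f)\big),
\end{equation}
where the $k_i$ are odd. Put $r_k(\delta)=\min(k\delta-\frac12,2\delta)$.

\begin{cor}\label{iter}
Let $0<\delta\le\frac12$, let $k$ be odd and let $r<r_k(\delta)$. There are bounded real $k$-linear maps $\BB_{k,\ell}:(\ell^1_{\delta-1/2})^k\to\ell^1_r$ such that
\[
\Phi_k(f)(t)=\sum_{\ell\in\Z}e^{2i\ell t}\BB_{k,\ell}(f,\dots,f)\quad(t\in I),\qquad \sum_\ell\|\BB_{k,\ell}\|<\infty .
\]
\end{cor}

\begin{proof}
The case $k=1$ is trivial. For the induction we apply Lemma~\ref{duh} to each term of \eqref{picard}. We take for $E_i$ the space of bounded real $k_i$-linear maps from $(\ell^1_{\delta-1/2})^{k_i}$ to $\ell^1_{s_i}$, on which $T_\ell$ acts by composition. Here $s_i$ is slightly smaller than $\min(k_i\delta-\frac12,0)$. Theorem~\ref{tri} allows any
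\[
r<1+\sum_i\min(k_i\delta-\tfrac12,0).
\]
The right-hand side equals $k\delta-\frac12$ if all $k_i\delta\le\frac12$, and it is at least $2\delta$ otherwise.
\end{proof}

\section{The fixed point argument}\label{S5}

\subsection{Some nonlinear estimates}
Let $f_i=P_{\bN_i}f_i$ and $u_i=e^{-itH}f_i$ for $i=1,2,3$, and let $\bM$ be a fourth block. Put
\[
\nu(k)=\max_i\bN_i(k),\qquad \Lambda=\max(M,N_1,N_2,N_3).
\]
Fix a small $\eta>0$. We call the four blocks \emph{relevant} if $\bM(k)\le\Lambda^\eta\nu(k)$ for all $k$. In this case $\max_iN_i\ge\Lambda^{1-\eta}$.

If $\bM(k)>\Lambda^\eta\nu(k)$ for some $k$, then the Leibniz rule, \eqref{ladder} and the embedding $H^{d/2}\subset L^6$ give, for every $q\in\N$,
\[
\|P_\bM(u_1\overline{u_2}u_3)\|_{L^2}\le\bM(k)^{-2q}\|(x_k^2-\partial_k^2)^q(u_1\overline{u_2}u_3)\|_{L^2}\le C_q\Lambda^{3d/2-2q\eta}\prod_i\|f_i\|_{L^2}.
\]
Such blocks are negligible in all the sums below. Next, $P_\bM T_\ell(f_1,f_2,f_3)=0$ unless $|\ell|\lesssim\Lambda^2$, by \eqref{res}. Finally, there are $O((\log2\Lambda)^{4d})$ choices of blocks with a given $\Lambda$. Consequently, \emph{to bound the norm of $T_\ell$ by a negative power of $\jb\ell$, it suffices to bound the contribution of each relevant choice of blocks by a negative power of $\Lambda$.}

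\begin{lem}\label{block}
For relevant blocks and for any types of $f_1,f_2,f_3$,
\[
|P_\bM T_\ell(f_1,f_2,f_3)|_X\lesssim\Lambda^{d\eta}B(f_1)A(f_2)A(f_3)\min\Big(1,\frac{\max(N_2,N_3)}M\Big)^{1/2}.
\]
The same bound holds if the arguments of $T_\ell$ are permuted.
\end{lem}

\begin{proof}
By duality it suffices to bound $\theta_\bM^{1/2}Q$, where
\[
Q=\iint|u_1u_2u_3w|,\qquad w=e^{-itH}g,\quad g=P_\bM g,\quad\|g\|_{L^2}=1 .
\]
We write $\lessapprox$ for inequalities which hold up to a power of $\log2\Lambda$.

Let $j$ be dominant for $\bN_1$. Exchanging $f_2$ and $f_3$ if necessary, assume that $\bN_2(j)\le\bN_3(j)$, so that $\nu(j)=\max(N_1,\bN_3(j))$. Let $k$ be dominant for $\bN_3$. We use \eqref{rep} in the direction $j$ for $f_1$ and $f_3$, and in the direction $k$ for $f_2$. Write $m_1=m_j^{f_1}$, $m_3=m_j^{f_3}$ and $m_2=m_k^{f_2}$. By Cauchy--Schwarz, with the convention $0/0=0$,
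\begin{equation}\label{CS}
Q^2\le\iint m_2|w|^2\ \iint\frac{|u_1u_2u_3|^2}{m_2}.
\end{equation}
Lemma~\ref{marg} and \eqref{slice} give
\begin{equation}\label{two}
\iint m_2|w|^2\lessapprox\frac{A(f_2)^2N_2}{\max(\bN_2(k),\bM(k))},\qquad \iint m_1m_3\lessapprox B(f_1)^2A(f_3)^2\frac{N_3}{\nu(j)} .
\end{equation}
We claim that
\begin{equation}\label{claim}
\iint\frac{|u_1u_2u_3|^2}{m_2}\lessapprox B(f_1)^2A(f_3)^2\prod_{l\ne k}\frac1{\nu(l)} .
\end{equation}
Insert the three sums \eqref{rep}, and integrate first in the variables $x_l$ with $l\notin\{j,k\}$. Each of them occurs only in a product of three atoms, whose integral is $\lessapprox1/\nu(l)$ by Lemma~\ref{pair}.

If $j=k$, what remains after summation is at most $\iint m_1m_3$, and $N_3\le\nu(j)$. This gives \eqref{claim}.

If $j\ne k$, bound by $1$ the atom of $f_2$ in the variable $x_j$. The sum of the weights $p_\alpha(t,x_k)$ of $f_2$ is then cancelled by the denominator $m_2$. The variable $x_k$ now occurs only in one atom of $f_1$ and one atom of $f_3$, and the integral in $x_k$ is $\lessapprox1/N_3$. What remains is again at most $\iint m_1m_3$, and \eqref{claim} follows from \eqref{two}.

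Combining \eqref{CS}, \eqref{two} and \eqref{claim}, we find
\[
\theta_\bM Q^2\lessapprox B(f_1)^2A(f_2)^2A(f_3)^2\ \frac{N_2}M\cdot\frac{\bM(k)}{\max(\bN_2(k),\bM(k))}\prod_{l\ne k}\frac{\bM(l)}{\nu(l)} .
\]
Each of the last $d$ factors is at most $\Lambda^\eta$. The one which corresponds to a dominant direction of $\bN_2$ is also at most $M/N_2$. The product of all the fractions is thus at most $\Lambda^{d\eta}\min(1,N_2/M)$. We take square roots and absorb the logarithms.
\end{proof}

\begin{prop}\label{rem}
Let $0<\gamma<\beta\le\frac12$. Let each of $E_1,E_2,E_3$ be one of the spaces $G^{\beta-1/2}$, $G^\gamma$, $X^\gamma$, and assume that at least one of them is $G^\gamma$ or $X^\gamma$. There is $\eps>0$ such that for $0\in J\subset I$
\[
\|\NN(\phi_1,\phi_2,\phi_3)\|_{\A_J(X^\gamma)}\lesssim|J|^\eps\prod_i\|\phi_i\|_{\A_J(E_i)} .
\]
The same holds on any compact interval $J\subset I$ if the integral defining $\NN$ starts at a point $t_0\in J$.
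\end{prop}

\begin{proof}
By Lemma~\ref{duh} it suffices to estimate $T_\ell$. Let $f_i$ be the block $\bN_i$ of a unit vector of $E_i$, and assume that the blocks are relevant. In all cases $A(f_i)\le N_i^{-\gamma}$. In $G^{\beta-1/2}$ we have $A(f_i)\le N_i^{-\beta}$, and in the two other spaces we have $B(f_i)\le N_i^{-\gamma}$.

Suppose that an argument of highest frequency comes from $G^\gamma$ or $X^\gamma$. We give it the role of $f_1$ in Lemma~\ref{block}. Since $L^{-\gamma}\min(1,L/M)^{1/2}\le M^{-\gamma}$ for all $L>0$, we get
\[
M^\gamma|P_\bM T_\ell(f_1,f_2,f_3)|_X\lesssim\Lambda^{d\eta-\gamma(1-\eta)} .
\]
Otherwise, we give the role of $f_1$ to any argument from $G^\gamma$ or $X^\gamma$. An argument of highest frequency then contributes $\Lambda^{-\beta(1-\eta)}$, and the same quantity is $\lesssim\Lambda^{d\eta+\gamma-\beta(1-\eta)}$. Both exponents are negative for small $\eta$.
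\end{proof}

\begin{prop}\label{reg}
Let $0<\gamma<\frac12$, $r>-\gamma$ and $r'<r+2\gamma$. Then
\[
\|\NN(\phi,\phi,\phi)\|_{\A_J(\HH^{r'})}\lesssim\|\phi\|_{\A_J(\HH^r)}\|\phi\|_{\A_J(Y^\gamma)}^2 .
\]
\end{prop}

\begin{proof}
Split $T_\ell$ into three trilinear maps, according to the first index $i$ for which $N_i$ is largest, and apply Lemma~\ref{duh} to each of them. Consider for instance the part where $N_1\ge N_2,N_3$, as a map on $\HH^r\times Y^\gamma\times Y^\gamma$. For blocks of unit vectors, and with $w$ as above, Proposition~\ref{bil} gives
\[
\iint|u_1u_2u_3w|\le\|u_1u_2\|_{L^2}\|u_3w\|_{L^2}\lesssim\log(2\Lambda)\,N_1^{-r}N_1^{-\gamma}M^{-\gamma}.
\]
The contribution of relevant blocks to the $\HH^{r'}$ norm is therefore
\[
\lesssim\log(2\Lambda)\,\Lambda^{(r'-\gamma)_+-(r+\gamma)(1-\eta)}.
\]
The exponent is negative for small $\eta$.
\end{proof}

\subsection{Well-posedness of equation \eqref{eq}}
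Let $\sigma$ and $s$ be as in Theorem~\ref{main}. Put $\delta=\frac12+\min(\sigma,0)$, so that $s_*(\sigma)=\sigma+2\delta$. We fix $0<\gamma<\beta<\delta$ such that
\begin{equation}\label{param}
s<\gamma\quad\text{if }\sigma\le-\tfrac14,\qquad\qquad \gamma>\tfrac14\ \text{ and }\ s<\sigma+2\gamma\quad\text{if }\sigma>-\tfrac14 .
\end{equation}
The first choice is possible because $s_*(\sigma)\le\delta$ when $\sigma\le-\frac14$. Fix an integer $k_0\ge3/\delta$. For odd $k\le k_0$, choose $\sigma_k<r_k(\delta)$ so close to $r_k(\delta)$ that
\begin{equation}\label{sigk}
\sigma_k\ge\beta-\tfrac12;\qquad \sigma_k\ge\gamma\ \text{ if }k>k_0/3;\qquad \sigma_k>s\ \text{ if }k\ge3\text{ and }\sigma\le-\tfrac14 .
\end{equation}
The last condition can be met because $r_k(\delta)\ge3\delta-\frac12=s_*(\sigma)$ in that case.

For $\lambda>0$, let $E_0(\lambda)$ be the set of $f\in\HH^\sigma$ with the following property: for each odd $k\le k_0$, the sequence $\Phi_k(\Pi_Kf)$ converges in $\A_I(G^{\sigma_k})$ to a limit of norm less than $\lambda^k$. This is a Borel set. We denote the limits by $\Phi_k(f)$. By Corollary~\ref{weighted} they satisfy \eqref{picard}.

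\begin{thm}\label{fixed}
There are $c,\eps>0$ such that the following holds whenever $f\in E_0(\lambda)$, $0\in J\subset I$ and $|J|^\eps(\lambda+\lambda^{k_0})^2\le c$. Equation \eqref{eq} has a unique solution
\[
\phi\in\sum_{k\le k_0}\Phi_k(f)+\A_J(X^\gamma).
\]
The function $e^{-itH}\phi$ satisfies \eqref{class}, and $\phi-f\in\A_J(\HH^s)$. For large $K$, the solution $\phi_K$ with data $\Pi_Kf$ exists on $J$ and belongs to $\A_J(\HH^r)$ for all $r$. Moreover $\phi_K\to\phi$ in $\mathcal C(J;\HH^\sigma)$.
\end{thm}

\begin{proof}
\textbf{Step 1: existence.} Let $Z=\sum_{k\le k_0}\Phi_k(f)$, and write $\NN(\phi)$ for $\NN(\phi,\phi,\phi)$. By \eqref{picard}, $\phi=Z+v$ solves \eqref{eq} if and only if $v=\mathcal F(v)$, where
\[
\mathcal F(v)=\NN(Z+v)-\NN(Z)+\sum_{\substack{k_1,k_2,k_3\le k_0\\k_1+k_2+k_3>k_0}}\NN\big(\Phi_{k_1}(f),\Phi_{k_2}(f),\Phi_{k_3}(f)\big).
\]
After expansion, each term contains either $v$ or an iterate of order $k_i>k_0/3$. By \eqref{sigk}, Proposition~\ref{rem} applies to all of them. Let $R=\lambda+\lambda^{k_0}$. On the ball of radius $R$ of $\A_J(X^\gamma)$ we obtain
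\[
\|\mathcal F(v)\|\lesssim|J|^\eps R^3,\qquad \|\mathcal F(v)-\mathcal F(v')\|\lesssim|J|^\eps R^2\|v-v'\| .
\]
For small $c$, $\mathcal F$ is a contraction of this ball. By the same estimates, its fixed point depends continuously on the iterates. Since $\phi\in\A_J(Y^\gamma)$, Corollary~\ref{weighted} gives \eqref{class}.

\textbf{Step 2: uniqueness.} Suppose that two fixed points in $\A_J(X^\gamma)$, of any size, agree at $t_0$. Proposition~\ref{rem} on a short interval shows that they agree near $t_0$. They agree at $0$, hence on $J$.

\textbf{Step 3: regularity.} If $\sigma\le-\frac14$, then $v$ and the $\Phi_k(f)$ with $k\ge3$ belong to $\A_J(\HH^s)$, by \eqref{param} and \eqref{sigk}.

If $\sigma>-\frac14$, we start from $\phi\in\A_J(\HH^r)$ with $r=\gamma-\frac12>-\gamma$. Equation \eqref{eq} and Proposition~\ref{reg} allow us to replace $r$ by $\min(\sigma,r+\gamma)$. After finitely many steps $r=\sigma$. One more application gives $\phi-f\in\A_J(\HH^s)$. In both cases the bound depends on $f$ only through $\lambda$ and an upper bound for $\|f\|_{\HH^\sigma}$.

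\textbf{Step 4: smooth solutions.} For large $K$ we have $\Pi_Kf\in E_0(\lambda)$, so $\phi_K$ exists on $J$. Corollary~\ref{iter} with $\delta=\frac12$ shows that $\phi_K\in\A_J(L^2)$. Repeated use of Proposition~\ref{reg} gives $\phi_K\in\A_J(\HH^r)$ for all $r$.

By Step 1, $\phi_K-\Pi_Kf\to\phi-f$ in $\mathcal C(J;\HH^{-1/2})$. By Step 3 this sequence is bounded in $\mathcal C(J;\HH^s)$. Since $s>\sigma$, interpolation gives convergence in $\mathcal C(J;\HH^\sigma)$.
\end{proof}

\section{Estimation of the random Picard iterates and proof of Theorem \ref{main}}\label{S6}

\subsection{Estimation of the random Picard iterates}
In this subsection $(\xi_j)$ is a sequence of independent uniform signs, or a sequence of independent standard real Gaussian variables. We use the hypercontractivity inequality of Bonami and Nelson (see \cite[Chapters 9 and 11]{OD}): every polynomial $Q$ of degree at most $k$ in the $\xi_j$ satisfies
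\begin{equation}\label{hyper}
\|Q\|_{L^q(\Omega)}\le q^{k/2}\|Q\|_{L^2(\Omega)},\qquad q\ge2 .
\end{equation}

\begin{lem}\label{chaos}
Let $\BB:(\ell^1_\sigma)^k\to\ell^1_r$ be bounded and real $k$-linear, and let $r'<r$. For every finite sum $f=\sum\xi_jf_j$ with $f_j\in\ell^1_\sigma$, and every $q\ge2$,
\[
\big(\E\|\BB(f,\dots,f)\|_{G^{r'}}^q\big)^{1/q}\le Cq^{k/2}\|\BB\|\Big(\sum_j\|f_j\|^2_{\ell^1_\sigma}\Big)^{k/2},
\]
where $C$ depends only on $d,k,r,r'$.
\end{lem}

\begin{proof}
Put $a_j=\|f_j\|_{\ell^1_\sigma}$ and assume that $\|\BB\|=\sum a_j^2=1$. For $\bj=(j_1,\dots,j_k)$ write $a_\bj=\prod_ia_{j_i}$ and $\xi_\bj=\prod_i\xi_{j_i}$. Then
\[
F:=\BB(f,\dots,f)=\sum_\bj a_\bj\xi_\bj y_\bj,\qquad\text{with}\quad\|y_\bj\|_{\ell^1_r}\le1 .
\]
All the numbers $\E(\xi_\bj\xi_{\bj'})$ are nonnegative. For any linear functional $L$, the inequality $2|L(y_\bj)L(y_{\bj'})|\le|L(y_\bj)|^2+|L(y_{\bj'})|^2$ therefore gives
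\[
\E|L(F)|^2\le\sum_\bj b_\bj|L(y_\bj)|^2,\qquad b_\bj=\sum_{\bj'}a_\bj a_{\bj'}\E(\xi_\bj\xi_{\bj'}).
\]
Moreover $\sum b_\bj=\E(\sum a_j\xi_j)^{2k}\lesssim1$. Fix a block $\bN$. By Cauchy--Schwarz,
\[
|L(P_\bN y)|^2\le\|P_\bN y\|_{\ell^1_0}\sum_{n\in\bN}|y_n||L(h_n)|^2 .
\]
Hence there is a probability vector $(p_n)_{n\in\bN}$, independent of $L$, such that
\begin{equation}\label{var}
\E|L(P_\bN F)|^2\lesssim N^{-2r}\sum_{n\in\bN}p_n|L(h_n)|^2 .
\end{equation}

Put $\varrho=\sum p_n\rho_n$ and $V=\varrho^{-1/2}e^{-itH}P_\bN F$, so that $|P_\bN F|_G\le\|V\|_{L^\infty}$. By \eqref{rho1}, $|\nabla\varrho|\lesssim N\varrho$. By Lemma~\ref{herm} and the bound $W_n(y)\gtrsim\jb{y/\mu_n}^2$,
\[
h_n^2+|N^{-1}\nabla h_n|^2\lesssim\rho_n\jb{x/N}^{-2},\qquad n\in\bN .
\]
Apply \eqref{var} and \eqref{hyper} to the value of $e^{-itH}P_\bN F$ at $(t,x)$ and to its first derivatives. For $\widetilde V=|V|+N^{-1}|\nabla V|+N^{-2}|\partial_tV|$ we get
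\[
\|\widetilde V(t,x)\|_{L^q(\Omega)}\lesssim q^{k/2}N^{-r}\jb{x/N}^{-1}.
\]
Let $q\ge d+2$. The Sobolev embedding on unit cubes in the variables $(N^2t,Nx)$ gives $\|V\|_{L^\infty}^q\le C^qN^{d+2}\iint\widetilde V^q$. Consequently
\[
\E\big(N^{r'}|P_\bN F|_G\big)^q\le(Cq^{k/2})^qN^{2d+2-q(r-r')}.
\]
When $q(r-r')\ge2d+3$ we can sum over $\bN$. Smaller values of $q$ follow by H\"older's inequality.
\end{proof}

\begin{prop}\label{dev}
Let $f=\sum_j\xi_jf_j$, where each $f_j$ is a multiple of some $h_n$ and each $h_n$ occurs finitely many times. Assume that $a^2=\sum\|f_j\|_{\HH^\sigma}^2<\infty$. Then for all $\lambda>0$
\[
P\big(f\notin E_0(\lambda)\big)\le Ce^{-c\lambda^2/a^2}.
\]
\end{prop}

\begin{proof}
Note that $\|f_j\|_{\ell^1_\sigma}=\|f_j\|_{\HH^\sigma}$. Choose $\delta'\in(0,\delta)$ and numbers $\sigma_k'$ with $\sigma_k<\sigma_k'<r_k(\delta')$ for all odd $k\le k_0$. Let $\BB_{k,\ell}$ be given by Corollary~\ref{iter} for $\delta'$ and $\sigma'_k$.

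The operator $1-\Pi_K:\ell^1_\sigma\to\ell^1_{\delta'-1/2}$ has norm $O(K^{-\eps})$ for some $\eps>0$. Hence the map $\BB_{k,\ell}-\BB_{k,\ell}(\Pi_K\,\cdot,\dots,\Pi_K\,\cdot)$ has norm $\lesssim K^{-\eps}\|\BB_{k,\ell}\|$ on $(\ell^1_\sigma)^k$. Apply Lemma~\ref{chaos} to this map and to $\Pi_{K'}f$, and sum over $\ell$. For $K'\ge K\ge1$ we obtain
\[
\|\Phi_k(\Pi_{K'}f)-\Phi_k(\Pi_Kf)\|_{L^q(\Omega;\A_I(G^{\sigma_k}))}\lesssim K^{-\eps}(\sqrt q\,a)^k .
\]
The sequence thus converges in $L^q$ at the rate $K^{-\eps}$. Taking $q\eps>1$ and using the Borel--Cantelli lemma, we see that it converges almost surely.

By Lemma~\ref{chaos} again, the limit has $L^q$ norm at most $(C\sqrt q\,a)^k$. Markov's inequality gives
\[
P\big(\|\Phi_k(f)\|_{\A_I(G^{\sigma_k})}\ge\lambda^k\big)\le(C\sqrt q\,a/\lambda)^{kq}.
\]
We take $q=(\lambda/(2Ca))^2$. If this number is less than $2$, the assertion is trivial.
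\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\lambda_0>0$ so small that Theorem~\ref{fixed} applies with $J=I$, and put
\[
\Omega'=\{\omega:\ u_0^\omega\in E_0(\lambda_0)\}.
\]
Assertions $(ii)$ and $(iii)$ follow from Theorem~\ref{fixed} and Section~\ref{lens}.

Write each $g_n$ in terms of two real Gaussian variables. Proposition~\ref{dev} gives the first bound in $(i)$. It also shows that almost surely $u_0^\omega\in E_0(\lambda)$ for some $\lambda$. Theorem~\ref{fixed} on a short interval then gives the last assertion of Theorem~\ref{main}.

For the conditional bound, let $(\xi_n)$ be independent signs, independent of $(g_n)$. The series $\sum\xi_nc_ng_nh_n$ has the same law and the same $\HH^\sigma$ norm as $u_0^\omega$. Applying Proposition~\ref{dev} for fixed $(g_n)$, we get
\[
P\big((\Omega\setminus\Omega')\cap\{\|u_0^\omega\|_{\HH^\sigma}\le\eta\}\big)\le Ce^{-c/\eta^2}P\big(\|u_0^\omega\|_{\HH^\sigma}\le\eta\big).
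\]
The last probability is positive for every $\eta>0$. Indeed, for large $K$ the events $\|(1-\Pi_K)u_0^\omega\|_{\HH^\sigma}\le\eta/2$ and $\|\Pi_Ku_0^\omega\|_{\HH^\sigma}\le\eta/2$ both have positive probability, and they are independent. This proves the second bound in $(i)$. Taking $\eta$ small gives $P(\Omega')>0$. \qed

\section{Optimality of the exponents and proof of Theorem \ref{sharp}}\label{S7}

For $j\ge1$ let $n_j=2^{j!}$. Denote by $h^{(j)}$, $g^{(j)}$ and $\Lambda_j$ the values of $h_n$, $g_n$ and $\lambda_n$ at $n=(n_j,0,\dots,0)$. Then $\log\Lambda_{j+1}/\log\Lambda_j\to\infty$. Almost surely, $1/j\le|g^{(j)}|\le j$ for large $j$. In parts $(i)$ and $(ii)$ we take
\[
u_0=\sum_j\Lambda_j^{-\sigma}(\log\Lambda_j)^{-2}h^{(j)},\qquad\text{and we write}\quad u_0^\omega=\sum_j\alpha_jh^{(j)} .
\]
Almost surely $u_0^\omega\in\ell^1_\sigma$ and $|\alpha_j|=\Lambda_j^{-\sigma+o(1)}$.

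We shall use two more facts. The first is
\begin{equation}\label{h4}
\Lambda_j^{-1}\lesssim\|h^{(j)}\|_{L^4}^4\lesssim\Lambda_j^{-1}\log\Lambda_j .
\end{equation}
The upper bound comes from \eqref{rho1}. The lower bound follows by Cauchy--Schwarz, since $\int x^2e_n^2=\mu_n^2/2$ implies $\int_{|x|\le\mu_n}e_n^2\ge\frac12$. The second fact is the classical asymptotic formula \cite[Section 8.22]{Sz}
\begin{equation}\label{asym}
\mu_n^{1/2}e_n(x)=\sqrt{2/\pi}\,\cos(\mu_nx-n\pi/2)+o(1),\qquad\text{locally uniformly in }x .
\end{equation}

\subsection{Proof of $(i)$}
Take $\sigma=-\frac12$, and suppose that there is a solution. After the lens transformation we have a solution $\phi$ of \eqref{eq} on some interval $[0,\tau]$, and $u=e^{-itH}\phi$ satisfies \eqref{class}. Pairing \eqref{eq} with $h^{(j)}$ gives
\[
|\alpha_j|\le|\langle u(t),h^{(j)}\rangle|+\int_0^\tau\!\!\int|u|^3|h^{(j)}|,\qquad 0\le t\le\tau .
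\]
We average in $t$ and use H\"older's inequality and Lemma~\ref{herm}. With constants depending on $u$,
\[
|\alpha_j|\lesssim\|\jb x^\zeta h^{(j)}\|_{L^{4/3}}+\|\jb x^{3\zeta}h^{(j)}\|_{L^4}\lesssim\Lambda_j^{\zeta+1/4}+\Lambda_j^{3\zeta-1/4}\log\Lambda_j .
\]
Since $\zeta<\frac14$, this contradicts $|\alpha_j|=\Lambda_j^{1/2+o(1)}$. \qed

\subsection{Proof of $(ii)$}
Here constants may depend on $\omega$ and $t$. Let $\sigma_-=\min(\sigma,0)$. By Theorem~\ref{tri} and Lemma~\ref{duh}, a contraction argument solves \eqref{eq} in $\A_J(\ell^1_{\sigma_-})$ on a short interval $J$, with continuous dependence on the data. Uniqueness in this space follows as in Step 2 above. For the data $\Pi_Ku_0^\omega$, this solution is therefore the smooth solution $\phi_K$. Letting $K\to\infty$, we find that the solution $\phi$ of Theorem~\ref{fixed} belongs to $\A_J(\ell^1_{\sigma_-})$.

Fix $t\in J\setminus\{0\}$. It suffices to prove that
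\begin{equation}\label{lower}
|y_j|\ge\Lambda_j^{-s_*(\sigma)+o(1)},\qquad\text{where}\quad y_j=\langle\NN(\phi,\phi,\phi)(t),h^{(j)}\rangle .
\end{equation}
Write
\[
\phi=\alpha_jh^{(j)}+\psi_j+\sum_{i>j}\alpha_ih^{(i)},\qquad \psi_j=\sum_{i<j}\alpha_ih^{(i)}+(\phi-u_0^\omega).
\]
For $-\frac12<r<\sigma_-$, the sum over $i>j$ is $O(\Lambda_{j+1}^{r-\sigma})$ in $\ell^1_r$. By Theorem~\ref{tri}, its contribution to $y_j$ decays faster than any power of $\Lambda_j$, and we discard it.

$\bullet$ Case $\sigma<0$. Choose $\eta>0$ with $\sigma+\eta<\min(0,1+3\sigma)$. By Theorem~\ref{tri}, $\phi-u_0^\omega\in\A_J(\ell^1_{\sigma+\eta})$, so $\psi_j$ has norm at most $\Lambda_j^{o(1)}$ in this space. By the same theorem, the terms containing $\psi_j$ have norm at most $\Lambda_j^{o(1)}$ in $\ell^1_{1+3\sigma+\eta/2}$. They contribute at most $\Lambda_j^{-1-3\sigma-\eta/2+o(1)}$ to $y_j$. By \eqref{h4}, the remaining term has modulus
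\[
|\alpha_j|^3\|h^{(j)}\|_{L^4}^4\Big|\int_0^t\cos^{d-2}(2t')\,dt'\Big|=\Lambda_j^{-1-3\sigma+o(1)} .
\]
This proves \eqref{lower}.

$\bullet$ Case $\sigma\ge0$. Now $\phi$ and the $\psi_j$ are bounded in $\A_J(\ell^1_0)\subset\A_J(Y^{2/5})$, and $\phi\in\A_J(\HH^\sigma)$. Proposition~\ref{reg} gives $\phi-u_0^\omega\in\A_J(\HH^{\sigma+3/4})$, so $\psi_j$ has norm at most $\Lambda_j^{o(1)}$ in this space. By the same proposition, $\NN(\psi_j,\psi_j,\psi_j)$ contributes at most $\Lambda_j^{-\sigma-3/2+o(1)}$ to $y_j$.

Put $w_j(t')=e^{-it'H}\psi_j(t')$ and
\[
I_j=\Big|\int_0^t\cos^{d-2}(2t')\int|w_j|^2(h^{(j)})^2\,dx\,dt'\Big| .
\]
Since $\ell^1_0$ embeds in the bounded continuous functions, $w_j$ converges uniformly to $e^{-it'H}\phi(t')$. This limit is continuous and does not vanish identically at $t'=0$. By \eqref{asym}, $I_j\gtrsim1/\Lambda_j$ for large $j$.

The term of $y_j$ which is linear in $\alpha_j$ has modulus $2|\alpha_j|I_j$. The term which is linear in $\overline{\alpha_j}$ has modulus at most $|\alpha_j|I_j$. The quadratic and cubic terms are
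\[
\lesssim|\alpha_j|^2I_j^{1/2}\|h^{(j)}\|_{L^4}^2+|\alpha_j|^3\|h^{(j)}\|_{L^4}^4=o(|\alpha_j|I_j),
\]
by \eqref{h4} and because $|\alpha_j|^2\log\Lambda_j\to0$. Hence $|y_j|\gtrsim|\alpha_j|/\Lambda_j$ for large $j$, which is \eqref{lower}. \qed

\subsection{Proof of $(iii)$}
Take $u_0=h_0+\sum_j\Lambda_j^{1/2}h^{(j)}$. By the lens transformation, it suffices to show that for fixed $t\in I\setminus\{0\}$ the sequence
\[
Q_K=\langle\Phi_3(\Pi_Ku_0^\omega)(t),h_0\rangle
\]
is almost surely unbounded. For fixed $(g^{(j)})$, $Q_K$ is a polynomial of degree at most $3$ in $(g_0,\overline{g_0})$. The coefficient of $g_0$ is
\[
-2i\kappa\int_0^t\cos^{d-2}(2t')\int\Big|\sum_{n_j\le K}\Lambda_j^{1/2}g^{(j)}e^{-it'\Lambda_j^2}h^{(j)}\Big|^2h_0^2\,dx\,dt' .
\]
By \eqref{asym}, the diagonal part of the square contributes at least $c\sum_{n_j\le K}|g^{(j)}|^2$ in modulus, which tends to infinity almost surely. By Lemma~\ref{pair} and an integration by parts in time, the term of indices $i<j$ is $O(j^2\log\Lambda_j/(n_j-n_i))$. These terms are summable.

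Thus, for almost all $(g^{(j)})$, the norm $\|Q_K\|$ of the polynomial tends to infinity. A subsequence of $Q_K/\|Q_K\|$ converges to a nonzero polynomial, whose zero set in $\mathbb C$ has measure zero. Outside this set $Q_K(g_0)$ is unbounded. Fubini's theorem completes the proof. \qed

\end{document}
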